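\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
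\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Shafarevich--Tate groups over a fixed number field]{On the size of Shafarevich--Tate groups\\ of elliptic curves over a fixed number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a number field $K$ and a prime $p$, one expects $\Sha(E/K)[p]$ to be unbounded as $E$ ranges over elliptic curves. Matsuno proved this for cyclic extensions of $\Q$ of degree $p$. We prove it, with curves defined over $\Q$, for every odd $p$ dividing $[K:\Q]$ when $K$ is Galois, when its Galois closure is solvable, and when its Galois group is the full symmetric or alternating group. These are cases of a criterion in terms of residue degrees, which also produces arbitrarily many independent elements of composite order. A second criterion applies to certain fields whose degree is prime to $p$.
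\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. The everywhere locally trivial torsors under $E$ form the Shafarevich--Tate group $\Sha(E/K)$, and for each integer $n\geq2$ descent provides an exact sequence
\begin{equation}\label{descent}
0\longrightarrow E(K)/nE(K)\longrightarrow \Sel_n(E/K)\longrightarrow \Sha(E/K)[n]\longrightarrow0 .
\end{equation}
A folklore conjecture asserts that, for every fixed number field $K$ and every fixed prime $p$, the dimension of $\Sha(E/K)[p]$ is unbounded as $E$ varies.

Over $\Q$ the conjecture was proved for $p=3$ by Cassels (\cite{Cassels}), for $p=2$ by B\"olling and by Kramer (\cite{Bolling}, \cite{Kramer}), and for $p=5,7,13$ by Fisher and Matsuno (\cite{Fisher}, \cite{Matsuno1}). These are the primes for which $X_0(p)$ has genus zero. For a general $p$, not even one curve with $\Sha(E/\Q)[p]\neq0$ is known (see the introduction of \cite{SW}). The results available for all $p$ involve special fields. Kloosterman (\cite{Kloosterman}) obtained large groups $\Sha(E/K)[p]$ over fields of degree bounded in terms of $p$. Clark and Sharif (\cite{CS}) obtained them for a fixed curve over varying extensions of degree $p$; see \cite{Bartel} and \cite{Cesnavicius} for related results on Selmer groups. For a field prescribed in advance, the closest result to ours is the following one, from \cite{Matsuno2}.

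\begin{theorem}[Matsuno]\label{matsuno}
Let $K/\Q$ be a cyclic extension of prime degree $p$. Then $\dim\Sha(E/K)[p]$ is unbounded as $E$ ranges over the elliptic curves defined over $\Q$.
\end{theorem}

Matsuno's paper also treats cyclic fields of composite degree. Our purpose is to prove the conjecture for fields that need not be cyclic, nor even Galois, over $\Q$. Write $L$ for the Galois closure of $K$ over $\Q$ and put $G:=\Gal(L/\Q)$.

\begin{theorem}\label{intro-fields}
Let $K$ be a number field of degree $d$ and let $p$ be an odd prime dividing $d$. Suppose that one of the following holds:
\begin{enumerate}
\item $K/\Q$ is Galois;
\item $G$ is solvable;
\item $G$ is the symmetric group $S_d$ or the alternating group $A_d$;
\item the Sylow $p$-subgroups of $G$ are cyclic;
\item the prime-to-$p$ part of $d$ is less than $p$, as happens when $d<p(p+1)$.
\end{enumerate}
Then $\dim\Sha(E/K)[p]$ is unbounded as $E$ ranges over the elliptic curves defined over $\Q$.
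\end{theorem}

We deduce this from a statement, contained in Theorem \ref{main}, that also gives elements of higher order.

\begin{theorem}\label{intro-main}
Let $n\geq3$ be odd. Suppose that some subfield $k$ of $K$ has infinitely many primes all of whose residue degrees in $K/k$ are divisible by $n$. Then every finite abelian group killed by $n$ embeds in $\Sha(E/K)$ for infinitely many elliptic curves $E$ over $\Q$.
\end{theorem}

For example, if $G=S_d$ then $n$ may be any odd divisor of $d$. The condition $p\mid d$ is not essential to the method: Theorem \ref{main2} is a criterion in terms of the permutation module of $K$, and it has the following consequence.

\begin{theorem}\label{intro-pairs}
Let $G=S_m$, and let $K$ be the fixed field of $S_2\times S_{m-2}$, where $m\geq7$. If $p\geq5$ divides $m-2$, then $[K:\Q]\equiv1\pmod p$ and $\dim\Sha(E/K)[p]$ is unbounded as $E$ ranges over the elliptic curves defined over $\Q$.
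\end{theorem}

In view of \eqref{descent}, we must make the Selmer group large while keeping the rank small. For the first task we use the mechanism of \cite{Matsuno2}: a prime of split multiplicative reduction enlarges the Selmer group over $K$ when its Tamagawa number and its residue degrees are divisible by $p$. We set this up so that no Galois action on $K$ is needed. For the second task we prove, in Theorem \ref{rank}, that our curves have quadratic twists \emph{over $\Q$} whose rank \emph{over $L$} is bounded in terms of $L$ alone. The twists are built one prime at a time, following Mazur and Rubin (\cite{MR}). Each prime is selected by Kolyvagin's Chebotarev argument, as presented in \cite[\S3]{McCallum}. What has to be added is that the reduction is carried out simultaneously for all the simple $\F_2[G]$-modules, and that the resulting bounds can be summed with no error term depending on the curve.

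We do not reach every pair $(K,p)$ with $p$ odd and $p\mid[K:\Q]$. By Proposition \ref{primitive}, a pair that escapes Theorem \ref{intro-main} must involve a sporadic group or a simple group of Lie type with non-cyclic Sylow $p$-subgroups. Remark \ref{limit} shows that some such groups do violate its hypothesis. Nothing new is proved here for $K=\Q$.

\subsubsection*{Notation and conventions}

Throughout, $K$, $L$ and $G$ are as above, and $X$ is the $G$-set of embeddings of $K$ in $L$. We write $S_0$ for the set consisting of $\infty$, $2$, $3$ and the primes that ramify in $L$.

The absolute Galois group of a field $k$ is $G_k$. The localization of a global class $c$ at a place $v$ is $c_v$. Dimensions and tensor products of $\F_p$-vector spaces are taken over $\F_p$, and $N^\vee$ is the linear dual of $N$. If $g$ acts on $N$, then $N_g:=N/(g-1)N$.

The quadratic twist of an elliptic curve $E$ over $\Q$ by an integer $D$ is $E^D$.

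\section{Local conditions and Selmer groups}

We collect the standard facts from Galois cohomology on which the proofs rest.

\subsection{Duality}

Let $k$ be a number field, let $A$ be a finite $G_k$-module and put $A^*:=\Hom(A,\overline k^\times)$. At a finite place $v$, let $H^1_\ur(k_v,A)$ be the group of classes that vanish on inertia. If $v\nmid|A|$ then
\begin{equation}\label{localorders}
|H^1_\ur(k_v,A)|=|H^0(k_v,A)|,\qquad |H^1(k_v,A)|=|H^0(k_v,A)|\cdot|H^0(k_v,A^*)|,
\end{equation}
and $H^1_\ur(k_v,A)$ and $H^1_\ur(k_v,A^*)$ are exact annihilators under the local Tate pairing $\langle\cdot,\cdot\rangle_v$. For $c\in H^1(k,A)$ and $c'\in H^1(k,A^*)$ there is the reciprocity law
\begin{equation}\label{reciprocity}
\sum_v\langle c_v,c'_v\rangle_v=0 .
\end{equation}

A \emph{Selmer structure} $\cG$ on $A$ is a family of subgroups $\cG_v\subset H^1(k_v,A)$, equal to $H^1_\ur(k_v,A)$ for almost all $v$. The global classes with $c_v\in\cG_v$ for all $v$ form a finite group $H^1_\cG(k,A)$. The annihilators of the $\cG_v$ form a Selmer structure $\cG^\perp$ on $A^*$, and the Greenberg--Wiles formula reads
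\begin{equation}\label{GW}
\frac{|H^1_\cG(k,A)|}{|H^1_{\cG^\perp}(k,A^*)|}=\frac{|H^0(k,A)|}{|H^0(k,A^*)|}\prod_v\frac{|\cG_v|}{|H^0(k_v,A)|}.
\end{equation}
For all this, see \cite[Chapters VII and VIII]{NSW}; formula \eqref{GW} is Theorem 8.7.9 there.

If $V$ is a finite $\F_p[G_\Q]$-module, Shapiro's lemma gives compatible identifications
\begin{equation}\label{shapiro}
H^1(\Q,V\otimes\F_p[X])=H^1(K,V),\qquad H^1(\Q_l,V\otimes\F_p[X])=\bigoplus_{w\mid l}H^1(K_w,V).
\end{equation}
They are functorial in $V$, and they match the unramified subgroups when $l\notin S_0$. The same holds with $K$ and $X$ replaced by $L$ and $G$.

\subsection{Kummer images}

Let $E$ be an elliptic curve over $k$. We identify $E[m]^*$ with $E[m]$ by the Weil pairing, and we write $\cK_v(E,m)$ for the image of $E(k_v)/mE(k_v)$ in $H^1(k_v,E[m])$. These subgroups form the Selmer structure that defines $\Sel_m(E/k)$.

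\begin{lemma}\label{kummer}
\begin{enumerate}
\item The group $\cK_v(E,m)$ is its own annihilator.
\item Let $p$ be a prime and let $v\nmid p$ be finite. If $p$ does not divide the Tamagawa number of $E$ over $k_v$, then $\cK_v(E,p)=H^1_\ur(k_v,E[p])$.
\item Suppose that $E$ is a Tate curve over $k_v$ whose parameter is an $n$-th power in $k_v^\times$. For $m\mid n$ there are decompositions $E[m]=\mu_m\oplus\Z/m\Z$ of $G_{k_v}$-modules into isotropic summands, compatible with the inclusions between the $E[m]$. Over every finite extension $F$ of $k_v$, the image of $E(F)/mE(F)$ is the summand $H^1(F,\mu_m)$.
\item Suppose that $v\nmid2$ is finite and that, over $k_v$, the curve $E$ is a ramified quadratic twist of a curve with good reduction. Then $\cK_v(E,2)\cap H^1_\ur(k_v,E[2])=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Tate's local duality for $E$, and part (2) is proved in \cite[\S3]{SS}.

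For (3), write the parameter as $u^n$ and take for $\Z/m\Z$ the subgroup generated by the image of $u^{n/m}$ under the Tate uniformization. Cyclic subgroups of $E[m]$ are isotropic. The uniformization $F^\times\to E(F)$ is surjective and is compatible with the Kummer maps, and $F^\times$ surjects onto $H^1(F,\mu_m)$.

For (4), inertia acts on $E[2^\infty]$ through $\{\pm1\}$, non-trivially. Hence $E(k_v^\ur)[2^\infty]=E[2]$. Since $v\nmid2$, a non-zero class in $E(k_v)/2E(k_v)$ is represented by a non-zero point of $2$-power order. Such a point is not divisible by $2$ in $E(k_v^\ur)$, so its Kummer class is ramified.
\end{proof}

\section{A family of elliptic curves}

In this section we write down curves that have prescribed primes of multiplicative reduction and, away from $S_0$, only odd Tamagawa numbers.

\subsection{Admissible curves}

The following conditions are the ones needed for the $2$-descent of \S\ref{sec-rank}.

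\begin{definition}
An elliptic curve $E$ over $\Q$ is \emph{admissible} if
\begin{itemize}
\item $\Gal(L(E[2])/L)\simeq S_3$;
\item the Tamagawa number of $E$ over $L_w$ is odd for every prime $w$ of $L$ not above $S_0$.
\end{itemize}
\end{definition}

\subsection{Construction of the curves}

For an integer $a\geq1$ put $b:=27a+1$ and consider
\[ E_a:\ y^2+bxy+ab^2y=x^3 . \]
This equation has invariants
\[ \Delta=a^3b^8,\qquad c_4=b^3(3a+1),\qquad j=\frac{b(3a+1)^3}{a^3}. \]

\begin{proposition}\label{family}
Let $n$ be odd, and let $\Sigma$ be a finite set of primes outside $S_0$ that do not divide $n$. There are infinitely many admissible curves, with distinct $j$-invariants, that over $\Q_l$ are Tate curves with parameter in $(\Q_l^\times)^n$ for every $l\in\Sigma$.
\end{proposition}

\begin{proof}
Let $P$ be the product of the primes in $\Sigma$, and fix a prime $l_0\notin S_0\cup\Sigma$. By Dirichlet's theorem there are infinitely many primes $r\notin S_0\cup\Sigma$ such that
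\[ r\equiv1\pmod P,\qquad 27rP^n\equiv l_0-1\pmod{l_0^2}. \]
Put $a:=rP^n$. The denominator of $j(E_a)$ is $a^3$, so different $r$ give different $j$-invariants.

If $l\mid a$, the equation reduces to $y^2+xy=x^3$. So the reduction is split multiplicative, and $\ord_l(\Delta)\in\{3,3n\}$ is odd. This is the Tamagawa number at each prime of $L$ above $l$, because $l$ is unramified in $L$. The Tate parameter lies in $j^{-1}(1+l\Z_l)=a^3(1+l\Z_l)$. For $l\in\Sigma$ it is an $n$-th power, since $r\equiv1\pmod l$ and $l\nmid n$.

If $l\mid b$ and $l\notin S_0$, then $l\geq5$, the $j$-invariant is integral at $l$, and $\ord_l(\Delta)=8\ord_l(b)$ is divisible by $4$. So the Kodaira type is $\mathrm I_0$, $\mathrm{IV}$ or $\mathrm{IV}^*$ (\cite[Chapter IV, Table 4.1]{Silverman}), and the Tamagawa number over any unramified extension of $\Q_l$ is $1$ or $3$. At all other primes outside $S_0$ the reduction is good.

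It remains to find the Galois action on $E_a[2]$. Since $\ord_r(\Delta)$ is odd, inertia at $r$ acts through a group of order $2$. Since $\ord_{l_0}(\Delta)=8$, inertia at $l_0$ acts on the $2$-adic Tate module through a group of order $12/\gcd(12,8)=3$, and a group of odd order survives reduction modulo $2$. Both inertia groups are contained in $G_L$. Hence $\Gal(L(E_a[2])/L)\simeq S_3$.
\end{proof}

\begin{remark}\label{otherprimes}
Apart from those in $\Sigma$, the only prime in the denominator of $j(E_a)$ is $r$, and it occurs with exponent $3$. So every quadratic twist of $E_a$ has Tamagawa number at most $4$ at every prime of $K$ not above $S_0\cup\Sigma$.
\end{remark}

\section{On the rank of quadratic twists}\label{sec-rank}

We now show that an admissible curve can be twisted, without being changed at a given finite set of primes, into a curve of small rank over $L$.

\subsection{Statement of the rank bound}

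Put
\[ C_L:=|G|^2\bigl(6|S_0|+4\bigr). \]

\begin{theorem}\label{rank}
Let $E$ be admissible and let $M\geq1$ be an integer. There is a square-free integer $D>1$, all of whose prime factors are congruent to $1$ modulo $M$, such that $\rank E^D(L)\leq C_L$.
\end{theorem}

For the rest of this section we fix $E$ and put $V:=E[2]$; this is also the $2$-torsion of every quadratic twist of $E$. Replacing $M$ by a multiple, we assume that it is divisible by $8$, by the primes in $S_0$ and by the primes of bad reduction of $E$.

Let $\mathcal D$ be the set of square-free products of primes $q\equiv1\pmod M$ that split completely in $L(V)$, including the empty product. Each $D\in\mathcal D$ is a square in $\Q_l$ for all $l\mid M$.

Let $D\in\mathcal D$ and let $N$ be a finite $\F_2[G]$-module. If $q\mid D$ then $G_{\Q_q}$ acts trivially on $N$, so
\[ H^1(\Q_q,V\otimes N)=H^1(\Q_q,V)\otimes N . \]
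We define $\Sel_D(N)$ as the space of classes $c\in H^1(\Q,V\otimes N)$ such that
\begin{itemize}
\item $c_q\in\cK_q(E^D,2)\otimes N$ for all $q\mid D$;
\item $c_l$ is unramified for all $l\notin S_0$ with $l\nmid D$.
\end{itemize}
No condition is imposed on $S_0$. We write $\Sel_D^0(N)$ for the subspace of classes with $c_v=0$ for all $v\in S_0$. For $q\mid D$ we have $\dim H^1(\Q_q,V)=4$, so $\dim\cK_q(E^D,2)=2$ by Lemma \ref{kummer}(1).

\subsection{Some lemmas}

The first lemma reduces the problem to simple modules.

\begin{lemma}\label{devissage}
Let $N_1,\dots,N_t$ be the composition factors of $\F_2[G]$, with multiplicity. For $D\in\mathcal D$,
\[ \rank E^D(L)\leq\sum_{i=1}^t\dim\Sel_D(N_i). \]
\end{lemma}

\begin{proof}
Let $l\notin S_0$ be a prime not dividing $D$. If $l\mid M$ then $E^D\simeq E$ over $\Q_l$, and otherwise $E^D$ has good reduction at $l$. In both cases the Tamagawa numbers of $E^D$ at the primes of $L$ above $l$ are odd. By Lemma \ref{kummer}(2), the classes in $\Sel_2(E^D/L)$ are unramified above $l$. If $q\mid D$, then $q$ splits completely in $L$, and \eqref{shapiro} identifies the sum of the Kummer images above $q$ with $\cK_q(E^D,2)\otimes\F_2[G]$. Hence $\Sel_2(E^D/L)\subset\Sel_D(\F_2[G])$.

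It now suffices to show that an exact sequence $0\to N'\to N\to N''\to0$ gives a sequence
\[ \Sel_D(N')\longrightarrow\Sel_D(N)\longrightarrow\Sel_D(N'') \]
that is exact in the middle. A class $c\in\Sel_D(N)$ with trivial image comes from some $c'\in H^1(\Q,V\otimes N')$. Choose an $\F_2$-linear retraction $N\to N'$. It is equivariant for inertia at every $l\notin S_0$, and for $G_{\Q_q}$ at every $q\mid D$, because these groups act trivially on $N$. Applying it to the restrictions of $c$ to these groups, we find that $c'\in\Sel_D(N')$.
\end{proof}

Put $\beta:=6|G||S_0|$. A simple $\F_2[G]$-module has dimension at most $|G|$.

\begin{lemma}\label{strict}
Let $N$ be simple and let $D\in\mathcal D$. Both $\Sel_D^0(N)$ and $\Sel_D^0(N^\vee)$ have dimension at least $\dim\Sel_D(N)-\beta$.
\end{lemma}

\begin{proof}
At every place $v$ we have $\dim H^1(\Q_v,V\otimes N)\leq3\dim(V\otimes N)\leq6|G|$; for finite $v$ this follows from the local Euler characteristic formula. This proves the assertion about $\Sel^0_D(N)$.

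We have $(V\otimes N)^*=V\otimes N^\vee$. By Lemma \ref{kummer}(1), the Selmer structure dual to that of $\Sel_D(N)$ defines $\Sel_D^0(N^\vee)$. In \eqref{GW} the global invariants vanish, since $V^{G_L}=0$. The local factors outside $S_0$ are equal to $1$. Therefore
\[ \dim\Sel_D(N)-\dim\Sel_D^0(N^\vee)\leq\sum_{v\in S_0}\dim H^1(\Q_v,V\otimes N)\leq\beta .\qedhere \]
\end{proof}

The next lemma is a version of \cite[Proposition 3.1]{McCallum} for several modules at once.

\begin{lemma}\label{chebotarev}
Let $D\in\mathcal D$. There is a prime $q\equiv1\pmod{MD}$, split completely in $L(V)$, such that the localization map
\[ \Sel_D^0(N)\longrightarrow H^1_\ur(\Q_q,V\otimes N) \]
is surjective for every simple $N$ with $\dim\Sel_D^0(N)\geq2|G|$.
\end{lemma}

\begin{proof}
Let $N$ run over the simple $\F_2[G]$-modules up to isomorphism, and let $\F_N$ be the finite field $\End_G(N)$. Then $\Sel^0_D(N)$ is an $\F_N$-vector space. By admissibility, $\Gal(L(V)/\Q)=S_3\times G$. As $V$ is an absolutely simple $S_3$-module, the $G_\Q$-modules $V\otimes N$ are simple and pairwise non-isomorphic, and $V\otimes N$ has endomorphism ring $\F_N$.

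Put $F:=L(V,\mu_{MD})$, and let $Z$ be the commutator subgroup of $\Gal(F/L)$. It is normal in $\Gal(F/\Q)$, acts trivially on $L(\mu_{MD})$ and maps isomorphically onto $A_3\subset S_3$. So $Z$ has odd order and no non-zero invariants in $V\otimes N$. Inflation--restriction gives $H^1(\Gal(F/\Q),V\otimes N)=0$, and hence restriction
\begin{equation}\label{resinj}
H^1(\Q,V\otimes N)\longrightarrow\Hom(G_F,V\otimes N)
\end{equation}
is injective.

Consider the homomorphism
\[ \theta:G_F\longrightarrow\prod_N\Hom_{\F_N}\bigl(\Sel_D^0(N),V\otimes N\bigr),\qquad \sigma\longmapsto\bigl(c\mapsto c(\sigma)\bigr). \]
It is $G_\Q$-equivariant for conjugation on $G_F$, and its target is semisimple. If $\theta$ were not surjective, its image would be killed by a non-zero equivariant map to some $V\otimes N$. By Schur's lemma, such a map is evaluation at a non-zero $c\in\Sel^0_D(N)$. This contradicts the injectivity of \eqref{resinj}, so $\theta$ is surjective.

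Choose $\sigma\in G_F$ such that the $N$-component of $\theta(\sigma)$ is surjective whenever $\dim\Sel_D^0(N)\geq2|G|$. This is possible because $\dim(V\otimes N)\leq 2|G|$. The fixed field $F'$ of $\ker\theta$ is finite and Galois over $\Q$. By Chebotarev's theorem, there is a prime $q\nmid MD$, unramified in $F'$, at which $\sigma|_{F'}$ is a Frobenius element. This prime splits completely in $F$. Evaluation at Frobenius identifies $H^1_\ur(\Q_q,V\otimes N)$ with $V\otimes N$, and localization at $q$ with the $N$-component of $\theta(\sigma)$.
\end{proof}

\begin{lemma}\label{step}
Let $D\in\mathcal D$ and let $q$ be as in Lemma \ref{chebotarev}. Then $Dq\in\mathcal D$, and for every simple $N$ the following hold.
\begin{enumerate}
\item $\dim\Sel_{Dq}(N)\leq\dim\Sel_D(N)+2|G|$.
\item If $\dim\Sel_D(N)\geq\beta+2|G|$, then $\dim\Sel_{Dq}(N)<\dim\Sel_D(N)$.
\end{enumerate}
\end{lemma}

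\begin{proof}
Since $q$ is a square at each prime dividing $D$, the curves $E^{Dq}$ and $E^D$ are isomorphic there. So the conditions that define $\Sel_D(N)$ and $\Sel_{Dq}(N)$ differ only at $q$, and localization at $q$ has the same kernel on the two spaces. The image of $\Sel_{Dq}(N)$ lies in $\cK_q(E^{Dq},2)\otimes N$, which has dimension $2\dim N$. This proves (1).

Under the hypothesis of (2), Lemmas \ref{strict} and \ref{chebotarev} show that $\Sel_D^0(N)$ and $\Sel_D^0(N^\vee)$ both surject onto the unramified classes at $q$. Let $c\in\Sel_{Dq}(N)$ and $c'\in\Sel_D^0(N^\vee)$. Their local conditions are orthogonal at every $v\neq q$, so \eqref{reciprocity} gives $\langle c_q,c'_q\rangle_q=0$. As $c'_q$ is an arbitrary unramified class, $c_q$ is unramified. By Lemma \ref{kummer}(4), $c_q=0$. Thus $\Sel_{Dq}(N)$ is the kernel of localization at $q$ on $\Sel_D(N)$, and this map is non-zero.
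\end{proof}

\subsection{Proof of the rank bound}

\begin{proof}[Proof of Theorem \ref{rank}]
Start from $D=1$ and apply Lemma \ref{step} repeatedly. For each simple $N$, the dimension of $\Sel_D(N)$ decreases at every step at which it is at least $\beta+2|G|$. After any other step it is less than $\beta+4|G|$. So it eventually becomes, and remains, at most $\beta+4|G|$. There are finitely many simple modules, so we reach some $D>1$ for which this bound holds for all of them. By Lemma \ref{devissage},
\[ \rank E^D(L)\leq|G|\bigl(\beta+4|G|\bigr)=C_L .\qedhere \]
\end{proof}

\begin{corollary}\label{curves}
Let $n$ and $\Sigma$ be as in Proposition \ref{family}. There are infinitely many elliptic curves $E$ over $\Q$, with distinct $j$-invariants, such that
\begin{enumerate}
\item over $\Q_l$, for each $l\in\Sigma$, the curve $E$ is a Tate curve with parameter in $(\Q_l^\times)^n$;
\item $E(L)[n]=0$;
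\item $\rank E(K)\leq C_L$;
\item the Tamagawa numbers of $E$ at the primes of $K$ not above $S_0\cup\Sigma$ are at most $4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $E_a$ be one of the curves constructed in Proposition \ref{family}. Apply Theorem \ref{rank} to it, with $M$ divisible by $8nab$ and by the primes in $S_0$, and put $E:=E_a^D$. Then (3) holds. So does (1), because $D$ is a square at the primes of $\Sigma$, and (4) is Remark \ref{otherprimes}. Finally, let $q$ be a prime factor of $D$. Inertia at $q$ is contained in $G_L$ and acts trivially on $E_a[n]$, so one of its elements acts on $E[n]$ as $-1$. Since $n$ is odd, (2) follows.
\end{proof}

\section{On the size of Shafarevich--Tate groups}

The bound $C_L$ does not depend on $\Sigma$. We show next that each prime of a well-chosen $\Sigma$ contributes to the Selmer group over $K$, which leads to our two criteria.

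\subsection{Statement of the main results}

\begin{definition}
The field $K$ has \emph{property $(\mathrm P_n)$} if there are a subfield $k\subset K$ and infinitely many primes $v$ of $k$ such that $n$ divides the residue degree $f(w/v)$ for every prime $w$ of $K$ above $v$.
\end{definition}

\begin{theorem}\label{main}
Let $n\geq3$ be odd and suppose that $K$ has property $(\mathrm P_n)$. For every $h\geq1$ there are infinitely many elliptic curves $E$ over $\Q$, with distinct $j$-invariants, such that
\[ \rank E(K)\leq C_L\qquad\text{and}\qquad(\Z/n\Z)^h\subset\Sha(E/K). \]
\end{theorem}

\begin{theorem}\label{main2}
Let $p\geq5$. Suppose that there are a $G$-submodule $W\subset\F_p[X]$ and an element $g\in G$ such that the map $W_g\to\F_p[X]_g$ is not injective. Then the conclusion of Theorem \ref{main} holds with $n=p$.
\end{theorem}

\subsection{Lower bounds for Selmer groups}

\begin{proposition}\label{lower}
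Let $E$ be as in Corollary \ref{curves} and let $k$ be a subfield of $K$. Let $\Sigma_k$ be a set of $s$ primes of $k$ above $\Sigma$, all of whose residue degrees in $K/k$ are divisible by $n$. If $p^e\mid n$ with $e\geq1$, then
\[ \dim p^{e-1}\Sel_{p^e}(E/K)\geq s . \]
\end{proposition}

\begin{proof}
For $0\leq i\leq e$ we define a Selmer structure $\cG(i)$ on $E[p^i]$ over $k$. For $v\notin\Sigma_k$, put $\cG(i)_v:=\cK_v(E,p^i)$. For $v\in\Sigma_k$, use Lemma \ref{kummer}(3) and put
\[ \cG(i)_v:=H^1(k_v,\mu_{p^i})\oplus H^1_\ur(k_v,\Z/p^i\Z). \]
This group contains $\cK_v(E,p^i)$ with index $p^i$, and its annihilator is $H^1_\ur(k_v,\mu_{p^i})$. Write
\[ B_i:=H^1_{\cG(i)}(k,E[p^i]),\qquad B_i':=H^1_{\cG(i)^\perp}(k,E[p^i]). \]
The Kummer structure is its own dual, so for it both sides of \eqref{GW} are equal to $1$. Comparing it with $\cG(i)$ gives
\begin{equation}\label{ratio}
|B_i|=p^{is}|B'_i| .
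\end{equation}

Since $E(k)[p]=0$, the inclusion $E[p^{e-1}]\subset E[p^e]$ identifies $H^1(k,E[p^{e-1}])$ with the $p^{e-1}$-torsion of $H^1(k,E[p^e])$. At every $v$, the inverse image of $\cG(e)_v$ is $\cG(e-1)_v$. For $v\notin\Sigma_k$ this holds because each of these groups is the kernel of the map to $H^1(k_v,E)$. For $v\in\Sigma_k$ it holds because a homomorphism to $\Z/p^{e-1}\Z$ is unramified if and only if its composite with the inclusion in $\Z/p^e\Z$ is. Hence $B_{e-1}=B_e[p^{e-1}]$. Moreover, $\cG(e-1)^\perp_v$ maps into $\cG(e)_v^\perp$ for all $v$, so $|B'_{e-1}|\leq|B'_e|$. By \eqref{ratio},
\[ |p^{e-1}B_e|=\frac{|B_e|}{|B_{e-1}|}=p^s\frac{|B'_e|}{|B'_{e-1}|}\geq p^s . \]

It remains to see that restriction to $K$ embeds $B_e$ in $\Sel_{p^e}(E/K)$. Restriction to $L$ is injective because $E(L)[p]=0$, and therefore so is restriction to $K$. It carries Kummer images into Kummer images. Finally, if $w$ lies above $v\in\Sigma_k$, then $p^e\mid f(w/v)$, so restriction to $K_w$ kills $H^1_\ur(k_v,\Z/p^e\Z)$.
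\end{proof}

\begin{proposition}\label{lower2}
Let $p$, $W$ and $g$ be as in Theorem \ref{main2}. Let $E$ be as in Corollary \ref{curves} with $n=p$, and suppose that $g$ is a Frobenius element at every $l\in\Sigma$. Then
\[ \dim\Sel_p(E/K)\geq|\Sigma|-2[K:\Q]\bigl(|S_0|+1\bigr). \]
\end{proposition}

\begin{proof}
Put $A:=E[p]\otimes W$. For each place $v$ of $\Q$, let $\cG_v\subset H^1(\Q_v,A)$ be the inverse image, under \eqref{shapiro}, of $\bigoplus_{w\mid v}\cK_w(E,p)$. We estimate
\[ \delta_v:=\dim\cG_v-\dim H^0(\Q_v,A). \]

If $v\in S_0\cup\{p\}$, then $\delta_v\geq-\dim A\geq-2[K:\Q]$.

If $l\notin S_0\cup\Sigma\cup\{p\}$, the Tamagawa numbers above $l$ are prime to $p$, because $p\geq5$. So the Kummer images are the unramified subgroups. As inertia at $l$ acts trivially on $\F_p[X]$, the module $A$ is a direct summand of $E[p]\otimes\F_p[X]$ for the action of inertia. Hence $\cG_l=H^1_\ur(\Q_l,A)$ and $\delta_l=0$. In particular, $\cG$ is a Selmer structure.

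If $l\in\Sigma$, then Lemma \ref{kummer}(3) gives $A=(\mu_p\otimes W)\oplus W$ over $\Q_l$ and
\[ \cG_l=H^1(\Q_l,\mu_p\otimes W)\oplus\ker\Bigl(H^1(\Q_l,W)\longrightarrow H^1(\Q_l,\F_p[X])\Bigr). \]
Since $G_{\Q_l}$ acts on $W$ through a cyclic group, its invariants in $W$ and in $W^\vee$ have the same dimension. By \eqref{localorders}, the first summand therefore has dimension $\dim H^0(\Q_l,A)$. On unramified classes, the map in the second summand is $W_g\to\F_p[X]_g$, so this summand is non-zero. Thus $\delta_l\geq1$.

Because $E(L)[p]=0$, none of $A$, $A^*$ and $E[p]\otimes(\F_p[X]/W)$ has non-zero $G_\Q$-invariants. Therefore $H^1_\cG(\Q,A)$ injects into $\Sel_p(E/K)$, and \eqref{GW} shows that its dimension is at least $\sum_v\delta_v$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s:=h+C_L$. Among the primes of $k$ provided by $(\mathrm P_n)$, choose a set $\Sigma_k$ of $s$ primes whose residue characteristics lie outside $S_0$ and do not divide $n$. Let $\Sigma$ be the set of these residue characteristics, and let $E$ be any of the curves of Corollary \ref{curves}.

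Let $p^e$ be the exact power of a prime $p$ that divides $n$. By Proposition \ref{lower}, the $\F_p$-vector space $p^{e-1}\Sel_{p^e}(E/K)$ has dimension at least $s$. The group $E(K)/p^eE(K)$ is generated by $C_L$ elements, so it meets this space in dimension at most $C_L$. By \eqref{descent},
\[ \dim p^{e-1}\bigl(\Sha(E/K)[p^e]\bigr)\geq s-C_L=h . \]
Hence the finite group $\Sha(E/K)[p^e]$ contains $(\Z/p^e\Z)^h$. This holds for every $p\mid n$, so $\Sha(E/K)$ contains $(\Z/n\Z)^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Chebotarev's theorem there is a set $\Sigma$ of $h+C_L+2[K:\Q](|S_0|+1)$ primes outside $S_0\cup\{p\}$ at which $g$ is a Frobenius element. For the curves of Corollary \ref{curves}, Proposition \ref{lower2} gives $\dim\Sel_p(E/K)\geq h+C_L$, while $\dim E(K)/pE(K)\leq C_L$. The claim follows from \eqref{descent}.
\end{proof}

\section{On the fields covered by the criteria}

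In this last section we check the hypotheses of Theorems \ref{main} and \ref{main2}, which is a matter of permutation groups. The prime $p$ is odd throughout.

\subsection{Fixed-point-free elements}

By a \emph{$p$-derangement} we mean a permutation of $p$-power order with no fixed point. Let $k\subset K_1\subset K$ be subfields. The \emph{group of $K_1/k$} is the Galois group of the normal closure of $K_1/k$, acting on the $k$-embeddings of $K_1$.

The residue degrees of an unramified prime in $K_1/k$ are the cycle lengths of its Frobenius, and each residue degree in $K/k$ is a multiple of one of them. So, by Chebotarev's theorem, $K$ has property $(\mathrm P_n)$ as soon as the group of some $K_1/k$ contains an element all of whose cycles have length divisible by $n$. In particular, a $p$-derangement gives $(\mathrm P_p)$.

The following facts are well known; for questions of this kind, see \cite{CFK}.

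\begin{lemma}\label{easy}
Let $H$ be a transitive group on a finite set $Y$, with $p\mid|Y|$. Then $H$ contains a $p$-derangement in each of the following cases:
\begin{enumerate}
\item some subgroup of $H$ of order divisible by $p$ acts freely on $Y$;
\item the Sylow $p$-subgroups of $H$ are cyclic;
\item the prime-to-$p$ part of $|Y|$ is less than $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (1) is Cauchy's theorem. Write $|Y|=p^au$ with $p\nmid u$, and let $P$ be a Sylow $p$-subgroup of $H$. Every orbit of $P$ has length divisible by $p^a$. In case (2), a generator of $P$ therefore has no fixed point. In case (3), $P$ has at most $u<p$ orbits, so its elements fix fewer than $p$ points on average. The number of fixed points of each of them is divisible by $p$, so one of them has none.
\end{proof}

\begin{lemma}\label{alternating}
Let $A_m$, with $m\geq5$, be the socle of a primitive group on a set $Y$, with $p\mid|Y|$. Then $A_m$ contains a $p$-derangement of $Y$.
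\end{lemma}

\begin{proof}
The socle is transitive on $Y$. If $m<2p$, we apply Lemma \ref{easy}(2). If $(m,p)=(6,3)$, a point stabilizer in $A_6$ has Sylow $3$-subgroups of order at most $3$, so it misses one of the two conjugacy classes of subgroups of order $3$.

We may thus assume that $m\geq2p$ and $m\neq6$. The primitive group is then $A_m$ or $S_m$. Its point stabilizers are maximal subgroups, and we distinguish three cases according to their action on $\{1,\dots,m\}$. Write $m=\sum_{i=0}^ec_ip^i$ in base $p$, with $c_e\neq0$, and let $x\in A_m$ have $c_i$ cycles of length $p^i$ for each $i$.

If the stabilizers are primitive, a $p$-cycle is a $p$-derangement of $Y$. Indeed, by Jordan's theorem (\cite[Theorem 3.3E]{DM}), a primitive group of degree $m\geq p+3$ that contains a $p$-cycle contains $A_m$.

If the stabilizers are intransitive, $Y$ is the set of subsets of some size $j$. If $x$ fixed one of them, each base $p$ digit of $j$ would be at most the corresponding digit of $m$. Then $|Y|=\binom mj$ would be prime to $p$, by Lucas's theorem. So $x$ is a $p$-derangement.

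In the remaining case, $Y$ is the set of partitions into $t$ blocks of size $u$, with $tu=m$, and
\[ |Y|=\frac{m!}{(u!)^t\,t!}. \]
Let $y$ be a $p^e$-cycle, and suppose that $x$ and $y$ each fix a partition. If $y$ moves a block, its support is a union of blocks, so $u$ is a power of $p$. Legendre's formula then gives $\ord_p(m!)=t\ord_p(u!)+\ord_p(t!)$. If $y$ preserves every block, then $p^e\leq u$ and so $t<p$. Hence $x$ preserves every block of the partition it fixes. It follows that each base $p$ digit of $m$ is $t$ times the corresponding digit of $u$, so that $\ord_p(m!)=t\ord_p(u!)$. Either way $p\nmid|Y|$, a contradiction.
\end{proof}

Since degrees are multiplicative, if $p\mid[K:\Q]$ then every maximal chain of subfields of $K$ has a step of the kind considered in the next result.

\begin{proposition}\label{primitive}
Let $k\subset K_1$ be subfields of $K$ with no field strictly between them, such that $p\mid[K_1:k]$. Let $T$ be a simple direct factor of the socle of the group of $K_1/k$. If $T$ is cyclic, is alternating, or has cyclic Sylow $p$-subgroups, then $K$ has property $(\mathrm P_p)$.
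\end{proposition}

\begin{proof}
The group of $K_1/k$ acts primitively on a set $Y$ of size $[K_1:k]$. Its socle is a transitive group $T^r$, so $p\mid|T|$. By the O'Nan--Scott theorem (\cite{LPS}), one of the following holds:
\begin{itemize}
\item a direct factor $T$ acts freely on $Y$;
\item $Y=Y_0^r$ with $T^r$ acting coordinatewise, and $T$ is non-abelian and is the socle of a primitive group on $Y_0$.
\end{itemize}
The first alternative comprises the affine, diagonal and twisted wreath types, together with the product actions built on diagonal groups. There we apply Lemma \ref{easy}(1). In the second, $p\mid|Y_0|$, and Lemma \ref{easy}(2) or Lemma \ref{alternating} provides a $p$-derangement $x\in T$ of $Y_0$. Then $(x,1,\dots,1)$ is a $p$-derangement of $Y$.
\end{proof}

\subsection{Applications}

Theorem \ref{intro-main} is immediate from Theorem \ref{main}. We prove the other two results announced in the introduction.

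\begin{proof}[Proof of Theorem \ref{intro-fields}]
By Theorem \ref{main}, it is enough to check $(\mathrm P_p)$. Cases (1), (4) and (5) are the three cases of Lemma \ref{easy} for the action of $G$ on $X$. In case (3), a product of $d/p$ disjoint $p$-cycles is a $p$-derangement in $A_d$. In case (2), choose a step $K_1/k$ of degree divisible by $p$ in a maximal chain of subfields of $K$. Its group is a subquotient of $G$, so it is solvable, and Proposition \ref{primitive} applies with $T$ cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-pairs}]
Here $X$ is the set of unordered pairs in $\{1,\dots,m\}$, and $|X|=m(m-1)/2\equiv1\pmod p$. Let $W\subset\F_p[X]$ be spanned by the elements $w_i:=\sum_{j\neq i}\{i,j\}$. A relation $\sum x_iw_i=0$ means that $x_i+x_j=0$ for all $i\neq j$, which forces all the $x_i$ to vanish. So the $w_i$ form a basis of $W$, which is permuted by $G$. Let $g$ be the cycle $(3\ 4\ \cdots\ m)$. Then $w_1-w_2$ is non-zero in $W_g$, while its image in $\F_p[X]_g$ is
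\[ (m-2)\bigl(\{1,3\}-\{2,3\}\bigr)=0 . \]
We conclude by Theorem \ref{main2}.
\end{proof}

There is also a consequence that requires no hypothesis on $G$.

\begin{corollary}
Let $K\neq\Q$ be a number field of odd degree. There is a prime $p$ dividing $[K:\Q]$ such that $\dim\Sha(E/K)[p]$ is unbounded as $E$ ranges over the elliptic curves defined over $\Q$.
\end{corollary}

\begin{proof}
By a theorem of Fein, Kantor and Schacher (\cite{FKS}), every finite transitive group of degree greater than $1$ contains a $p$-derangement for some prime $p$. This prime divides the degree, so in our case it is odd. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}\label{limit}
Property $(\mathrm P_p)$ is not a group-theoretic consequence of $p\mid[K:\Q]$. Let $q\equiv1\pmod p$ be a prime power. The group $\mathrm{PSL}_p(\F_q)$ acts primitively on $\mathbb P^{p-1}(\F_q)$, a set whose size is divisible by $p$. An element of $p$-power order lifts to one in $\mathrm{SL}_p(\F_q)$. If the lift had no eigenvalue in $\F_q$, its eigenvalues would be conjugate generators of the Sylow $p$-subgroup of $\F_{q^p}^\times$. Its determinant would then generate the Sylow $p$-subgroup of $\F_q^\times$, which is non-trivial. So there is no $p$-derangement, and a field $K$ with this Galois action fails $(\mathrm P_p)$. We do not settle the conjecture for such fields.
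\end{remark}

\end{document}
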